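\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\it Proof.} }{\hspace*{\fill}$\Box$\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ncrk}{\operatorname{ncrk}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\size}{\operatorname{size}}

\title{Variable Reduction for Noncommutative Rank and\\ Polarization of Matrix Semi-Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The commutative rank of a space of matrices is attained by one generic element of the space. The noncommutative rank is not, and the general theorems on polarization guarantee only that $n^2$ generic elements attain it for $n\times n$ matrices. We show that the true number is $n^{1/2+o(1)}$, in every characteristic.
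\begin{enumerate}
\item Every matrix space of noncommutative rank $n$ has a subspace of dimension at most $(4+o(1))\sqrt{n\log_2 n}$ with the same noncommutative rank. Random linear combinations give such a subspace. For some spaces, dimension $\lfloor\sqrt n\rfloor$ is necessary.
\item For the left-right action of $SL_n\times SL_n$ on any number of matrices, the polarizations of the invariants of $O(\sqrt{n\log n})$ matrices define the null cone and form a separating set. Fewer than $\lfloor\sqrt n\rfloor$ matrices do not suffice for either purpose.
\end{enumerate}
\end{abstract}

\section{Introduction}

Let $X$ and $Y$ be finite dimensional spaces over a field $\F$, and let $\B\subseteq\Hom(X,Y)$ be a linear space of matrices. For a subspace $U\subseteq X$, let $\B U$ be the span of the vectors $Bx$ with $B\in\B$ and $x\in U$. The \emph{deficiency} of $U$ is
\[
\delta_\B(U)=\dim U-\dim \B U,
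\]
and $U$ is \emph{shrunk} by $\B$ if its deficiency is positive. The \emph{noncommutative rank} of $\B$ is
\[
\ncrk\B=\dim X-\max_U\delta_\B(U).
\]
If $A_1,\ldots,A_m$ span $\B$, this is the rank of $\sum_i A_ix_i$ over the free skew field \cite{FR04}. Computing it includes identity testing for noncommutative rational formulas, and can be done in deterministic polynomial time \cite{GGOW16,IQS18}.

We ask how far the number of variables can be reduced without changing this rank. Let $\mu(n)$ be the least integer such that every matrix space of noncommutative rank at most $n$ has a subspace of dimension at most $\mu(n)$ with the same noncommutative rank. Equivalently, $\mu(n)$ is the number of generic linear combinations that must be inspected to tell whether $n\times n$ matrices shrink a common subspace.

This is the polarization problem of invariant theory for the left-right action, whose null cone consists of the tuples that shrink a subspace. Polarization produces invariants of many vectors by evaluating invariants of $k$ vectors on linear combinations. The problem is to determine how large $k$ must be. In characteristic zero, Weyl's theorem says that $k=\dim V$ copies of a representation $V$ give all invariants. Draisma, Kemper and Wehlau \cite{DKW08} proved that $\dim V$ copies give a separating set in every characteristic. Here $\dim V=n^2$. Losik, Michor and Popov \cite{LMP06} studied when polarizations define the null cone.

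Two other approaches are available, and neither can give a bound that is sublinear in $n$.
\begin{itemize}
\item One can select some of the given matrices, as in the work of Domokos \cite{Dom07} and of Domokos and Szab\'o \cite{DS11}. The $n$ diagonal matrix units show that $n$ of them may be needed.
\item If the rank is attained on substituting $d\times d$ matrices for the variables, then $d^2$ elements of $\B$ attain it. Derksen and Makam \cite{DM17} showed that $d=n-1$ suffices for $n\geq2$, and also that $d$ must sometimes be of order $\sqrt n$.
\end{itemize}
We know of no earlier sublinear bound on $\mu(n)$. Our main result determines its exponent.

\begin{theorem}\label{main}
Over every algebraically closed field,
\[
\lfloor\sqrt n\rfloor\ \leq\ \mu(n)\ \leq\ (4+o(1))\sqrt{n\log_2 n}.
\]
The $o(1)$ term does not depend on the field.
\end{theorem}

We do not determine the exact order of $\mu(n)$, since a factor $\sqrt{\log n}$ remains between the bounds. The theorem has the following consequences.
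\begin{enumerate}
\item Over any infinite field, the variables of a linear matrix of noncommutative rank $n$ can be replaced by random linear forms in $O(\sqrt{n\log n})$ variables, and with high probability the rank does not change (Corollary~\ref{random}).
\item For the left-right action, the $n^2$ copies in the theorem of \cite{DKW08} can be replaced by $O(\sqrt{n\log n})$ copies (Theorem~\ref{sep}).
\end{enumerate}

The upper bound rests on two facts. First, if a subspace of $\B$ does not have the noncommutative rank of $\B$, then $O(\log n)$ further matrices raise its rank (Section~\ref{raise}). Second, the span of $m\geq C\sqrt n$ generic elements of a space of full rank shrinks no subspace of dimension below a constant multiple of $m$ (Section~\ref{small}). So if $m$ generic elements fail, their span has a block triangular form in which both diagonal blocks are substantially smaller than the original. We apply induction to these blocks in Section~\ref{results}.

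\section{Background}

Unless stated otherwise, $\F$ is algebraically closed. We write $M_d$ for the $d\times d$ matrices and $\rk\B$ for the largest rank of an element of $\B$.

\subsection{Noncommutative rank}

We use the following published results.

\begin{theorem}[\cite{FR04,DM17}]\label{facts}
Let $\B$ be a matrix space over an infinite field, and let $r=\ncrk\B$.
\begin{enumerate}
\item[(a)] There are $r$ rows and $r$ columns on which $\B$ restricts to a space of noncommutative rank $r$.
\item[(b)] $r\leq 2\rk\B$.
\item[(c)] $\rk(\B\otimes M_d)\leq dr$ for all $d\geq1$, with equality if $d\geq r$.
\end{enumerate}
\end{theorem}

Part (a) holds because $r$ is a rank over a skew field. Part (b) is from \cite{FR04}. Part (c) follows from (a) and the bound of \cite{DM17}.

By (c), noncommutative rank is invariant under transposition and under extension of an infinite field. The noncommutative rank of a block triangular space is at least the sum of those of its diagonal blocks. Also, the condition $\ncrk\langle B_1,\ldots,B_m\rangle\geq\rho$ is Zariski open in the tuple $(B_1,\ldots,B_m)$.

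The condition that a tuple shrinks no subspace of a given dimension inside a given subspace of $X$ is open as well, because Grassmannians are complete. We will repeatedly use that finitely many nonempty open subsets of $\B^m$ intersect.

For any matrix space $H$, we have $H(U+U')=HU+HU'$ and $H(U\cap U')\subseteq HU\cap HU'$. Hence
\begin{equation}\label{super}
\delta_H(U+U')+\delta_H(U\cap U')\ \geq\ \delta_H(U)+\delta_H(U').
\end{equation}
Call $U$ \emph{minimal for $H$} if $H$ shrinks $U$ but shrinks no proper subspace of $U$. Such a subspace has deficiency exactly $1$, since its hyperplanes are not shrunk.

\subsection{Multilinear forms of small size}

Let $V$ and $Z$ be finite dimensional spaces, and let $\Phi$ be a nonzero $k$-linear form on $V\otimes Z$. For $0\leq i\leq k$, let $r_i(\Phi)$ be the rank of $\Phi$ as a bilinear form between its first $i$ arguments and its remaining arguments. Thus $r_0=r_k=1$. Put
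\[
\size(\Phi)=\sum_{i=0}^k r_i(\Phi).
\]
This is Nisan's measure \cite{N91} of the size of an algebraic branching program for $\Phi$. Let $h(\Phi)$ be the least dimension of a subspace $H\subseteq V$ such that $\Phi$ is nonzero on $(H\otimes Z)^k$. For $k=0$, the form is a nonzero scalar, with size $1$ and $h=0$.

\begin{lemma}\label{doubling}
$\size(\Phi)\geq 2^{h(\Phi)}$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Let $k\geq1$ and $h=h(\Phi)$. Restriction does not increase size, so we may assume $\dim V=h\geq1$. Then $\Phi$ vanishes on $(H\otimes Z)^k$ for every hyperplane $H$ of $V$.

Choose decomposable tensors $a=v\otimes z$ and $b=v'\otimes z'$ such that the $(k-1)$-linear forms $\Phi(a,\cdot)$ and $\Phi(\cdot,b)$ are nonzero. Both have size at most $\size(\Phi)$. If either has $h$-value equal to $h$, we are done by induction.

Otherwise each of them is nonzero on $(H\otimes Z)^{k-1}$ for some hyperplane $H$. This is an open condition on $H$, so one hyperplane $H$ works for both. Let $L$ and $R$ be their restrictions to $H\otimes Z$. If $L$ is nonzero on $H'\otimes Z$ for a subspace $H'\subseteq H$, then $\Phi$ is nonzero on $(H'+\langle v\rangle)\otimes Z$. Hence $h(L)\geq h-1$, and similarly $h(R)\geq h-1$.

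Fix $1\leq i\leq k-1$, and let all $x_j$ range over $H\otimes Z$. In the matrix defining $r_i(\Phi)$, take the two groups of rows $(a,x_2,\ldots,x_i)$ and $(x_1,\ldots,x_i)$. Take the two groups of columns $(x_{i+1},\ldots,x_k)$ and $(x_{i+1},\ldots,x_{k-1},b)$. The resulting matrix has the form
\[
\begin{pmatrix} L&*\\ 0&R\end{pmatrix},
\]
so $r_i(\Phi)\geq r_{i-1}(L)+r_i(R)$. Moreover $r_0(\Phi)=r_0(R)$ and $r_k(\Phi)=r_{k-1}(L)$. Summing over $i$ and using induction,
\[
\size(\Phi)\geq\size(L)+\size(R)\geq 2^{h-1}+2^{h-1}.
\]
\end{proof}

\section{Raising the rank with few matrices}\label{raise}

The next proof expands a Schur complement as a power series, as in the rank approximation algorithm of Bl\"aser, Jindal and Pandey \cite{BJP18}. It then extracts one term by substituting the transition matrices of an automaton, as in \cite{AMS08}.

\begin{lemma}\label{plateau}
Let $n\geq2$, and let $H\subseteq\B$ satisfy $\ncrk H<\ncrk\B\leq n$. There is a subspace $H'\subseteq\B$ of dimension at most $4\log_2 n$ such that $\ncrk(H+H')>\ncrk H$.
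\end{lemma}

\begin{proof}
Let $\rho=\ncrk H$ and $q=n\rho$. By Theorem~\ref{facts}(c), some $T\in H\otimes M_n$ has rank $q$. Choose bases in which $T=\left(\begin{smallmatrix}I_q&0\\0&0\end{smallmatrix}\right)$, and split each $E\in\B\otimes M_n$ into the corresponding blocks $E_{11},E_{12},E_{21},E_{22}$. Use the same block notation for $E\in\B\otimes M_n\otimes M_e$. For an indeterminate $\varepsilon$, the rank of $T\otimes I_e+\varepsilon E$ is $qe$ plus the rank of the Schur complement
\begin{equation}\label{schur}
\varepsilon E_{22}+\sum_{k\geq2}(-1)^{k-1}\varepsilon^k E_{21}E_{11}^{k-2}E_{12}.
\end{equation}

Define multilinear maps on $\B\otimes M_n$ by $\Psi_1(E)=E_{22}$ and, for $k\geq2$,
\[
\Psi_k(E^1,\ldots,E^k)=E^1_{21}E^2_{11}\cdots E^{k-1}_{11}E^k_{12}.
\]
By Theorem~\ref{facts}(c), some $E\in\B\otimes M_n$ has rank greater than $q$. Then $T+\varepsilon E$ also has rank greater than $q$, so some $\Psi_k$ is nonzero.

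We can take $k\leq q+1$. Indeed, suppose $\Psi_1=0$. Let $S_j\subseteq\F^q$ be spanned by the columns of all products of at most $j$ blocks of type $11$ followed by one block of type $12$. Then $S_0\neq0$, and the chain $S_0\subseteq S_1\subseteq\cdots$ is constant after its first repetition. It is therefore constant from $S_{q-1}$ on, and some block of type $21$ is nonzero on $S_{q-1}$.

Let $\Phi$ be a nonzero entry of such a $\Psi_k$. We have $r_i(\Phi)\leq q$ for $0<i<k$, so
\[
\size(\Phi)\leq 2+q^2\leq n^4.
\]
Apply Lemma~\ref{doubling} with $V=\B$ and $Z=M_n$. We get a subspace $H'$ of dimension at most $4\log_2n$ and elements $E^1,\ldots,E^k\in H'\otimes M_n$ with $\Psi_k(E^1,\ldots,E^k)\neq0$.

Now take $e=k+1$ and $E=\sum_{j=1}^k E^j\otimes e_{j,j+1}$, where the $e_{j,j+1}$ are matrix units. The $(1,k+1)$ block of (\ref{schur}) is $\pm\varepsilon^k\Psi_k(E^1,\ldots,E^k)$, which is nonzero. So for some value of $\varepsilon$ in $\F$, the matrix $T\otimes I_e+\varepsilon E\in(H+H')\otimes M_{ne}$ has rank greater than $ne\rho$. Theorem~\ref{facts}(c) gives $\ncrk(H+H')>\rho$.
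\end{proof}

Applying the lemma repeatedly, starting from $H=0$, gives a first bound.

\begin{corollary}\label{crude}
$\mu(n)\leq 4n\log_2n$ for $n\geq2$.
\end{corollary}

\section{Generic subspaces shrink no small subspace}\label{small}

We first show that about $2\sqrt n$ additional matrices destroy all the minimal subspaces of a given subspace $H_0\subseteq\B$ at once. Larger minimal subspaces may appear in their place.

\begin{lemma}\label{kill}
Let $\dim X\leq n$, and suppose that $\B\subseteq\Hom(X,Y)$ shrinks no subspace. Let $H_0\subseteq\B$. Choose $B_1,B_2,\ldots\in\B$ successively as follows. Given $B_1,\ldots,B_i$, put
\[
\U_i=\{U \text{ minimal for } H_0 \mid B_jU\subseteq H_0U \text{ for all } j\leq i\},
\qquad X_i=\sum_{U\in\U_i}U.
\]
Let $B_{i+1}$ be any element of $\B$ for which the induced map $X_i\rightarrow Y/H_0X_i$ has the largest possible rank. Then $\U_\ell$ is empty for every $\ell\geq2\sqrt n$.
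\end{lemma}

\begin{proof}
Write $\delta=\delta_{H_0}$ and $\delta_i=\delta(X_i)$. Suppose $U$ is minimal for $H_0$ and is not contained in a subspace $S$. Then $S\cap U$ is a proper subspace of $U$, so it is not shrunk. By (\ref{super}),
\begin{equation}\label{add}
\delta(S+U)\geq\delta(S)+1.
\end{equation}
In particular, $\delta_i\geq1$ whenever $\U_i$ is nonempty.

Assume $\U_i$ is nonempty. Let $\overline\B$ be the space of maps $X_i\rightarrow Y/H_0X_i$ induced by $\B$. For each $S\subseteq X_i$,
\[
\dim S\ \leq\ \dim\B S\ \leq\ \dim\overline\B S+\dim H_0X_i.
\]
Hence $\ncrk\overline\B\geq\dim X_i-\dim H_0X_i=\delta_i$. By Theorem~\ref{facts}(b), the map induced by $B_{i+1}$ has rank at least $\delta_i/2$. Its kernel contains $X_{i+1}$, because $B_{i+1}X_{i+1}\subseteq H_0X_{i+1}\subseteq H_0X_i$. Therefore
\begin{equation}\label{drop}
\dim X_i-\dim X_{i+1}\geq\delta_i/2>0.
\end{equation}
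So $X_i$ is obtained from $X_{i+1}$ by adding one or more minimal subspaces, each not contained in the preceding sum. By (\ref{add}), $\delta_i\geq\delta_{i+1}+1$.

If $\U_\ell$ is nonempty, it follows that $\delta_i\geq\ell-i+1$ for $0\leq i\leq\ell$. Summing (\ref{drop}) gives
\[
n\ \geq\ \frac12\sum_{i=0}^{\ell-1}(\ell-i+1)\ >\ \frac{\ell^2}{4}
\]
for $\ell\geq1$. Thus $\ell<2\sqrt n$.
\end{proof}

Next we show that the minimality of a small subspace is witnessed by few matrices.

\begin{lemma}\label{witness}
Let $U$ be minimal for $H$, with $\dim U\leq s$. Then $U$ is minimal for some subspace of $H$ of dimension at most $\mu(s)+s$.
\end{lemma}

\begin{proof}
Let $u=\dim U$. The restriction of $H$ to $U$ has noncommutative rank $u-1$. Choose $H_1\subseteq H$ of dimension at most $\mu(s)$ whose restriction to $U$ has the same noncommutative rank.

Let $H_1\subseteq H'\subseteq H$. Then $H'$ shrinks $U$, and every subspace of $U$ has deficiency at most $1$ for $H'$. By (\ref{super}), the subspaces of $U$ shrunk by $H'$ are closed under intersection. Let $U(H')$ be the smallest of them.

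If $U(H')\neq U$, then $H$ does not shrink $U(H')$. So some $B\in H$ satisfies $BU(H')\not\subseteq H'U(H')$, and $H''=H'+\langle B\rangle$ does not shrink $U(H')$. Since $H'$ shrinks $U(H'')$, the subspace $U(H'')$ contains $U(H')$, and the containment is strict. Starting from $H_1$, we therefore reach $U(H')=U$ after adding at most $s$ matrices.
\end{proof}

\begin{lemma}\label{nosmall}
Let $\dim X\leq n$, and suppose that $\B\subseteq\Hom(X,Y)$ shrinks no subspace. Let $s\geq1$ and $m\geq\mu(s)+s+\lceil2\sqrt n\rceil$. The tuples in $\B^m$ whose span shrinks no subspace of dimension at most $s$ form a nonempty open set.
\end{lemma}

\begin{proof}
The set is open. Suppose it is empty, and put $p=\mu(s)+s$. Let $\Gamma\subseteq\B^m$ consist of the tuples for which some subspace is minimal for the span of the first $p$ entries and is also shrunk by the span of all $m$ entries. By Chevalley's theorem, $\Gamma$ is constructible.

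We claim that $\Gamma$ is dense. Take any tuple $\mathbf A\in\B^m$, with span $H$. By assumption, some $U$ of dimension at most $s$ is minimal for $H$. Every subspace of $H$ shrinks $U$. So the $p$-tuples in $H$ for whose span $U$ is minimal form an open set, which is nonempty by Lemma~\ref{witness}. For $g\in M_m$, let $g\mathbf A$ be the corresponding tuple of linear combinations of the entries of $\mathbf A$. Then $g\mathbf A\in\Gamma$ for all $g$ in a dense open subset of $M_m$. Hence $\mathbf A$ lies in the closure of $\Gamma$, proving the claim.

It follows that $\Gamma$ contains a nonempty open set $\Omega$. Choose $p$ matrices that form the beginning of a tuple in $\Omega$, and let $H_0$ be their span. Choose the remaining entries $B_1,\ldots,B_{m-p}$ one at a time, subject to two conditions. The matrices chosen so far must still form the beginning of a tuple in $\Omega$, and $B_{i+1}$ must satisfy the maximal rank condition of Lemma~\ref{kill}. Each is a nonempty open condition on $B_{i+1}$, so both can be met.

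The completed tuple lies in $\Gamma$. So some $U$ is minimal for $H_0$ and is shrunk by $H_0+\langle B_1,\ldots,B_{m-p}\rangle$. Since $\dim H_0U=\dim U-1$, this forces $B_jU\subseteq H_0U$ for all $j$. Thus $U\in\U_{m-p}$. As $m-p\geq2\sqrt n$, this contradicts Lemma~\ref{kill}.
\end{proof}

\section{The Results}\label{results}

We can now prove a recurrence for $\mu$.

\begin{theorem}\label{rec}
For all integers $n\geq2$ and $s\geq1$,
\[
\mu(n)\ \leq\ \mu(s)+s+\lceil2\sqrt n\rceil+\lfloor4\log_2n\rfloor\cdot\lfloor n/s\rfloor.
\]
\end{theorem}

\begin{proof}
Put $m_0=\mu(s)+s+\lceil2\sqrt n\rceil$ and $t=\lfloor4\log_2n\rfloor$. We show by induction on $r\leq n$ that every space $\B$ of noncommutative rank $r$ contains
\[
m=m_0+t\lfloor r/s\rfloor
\]
elements whose span has noncommutative rank $r$. The case $r=0$ is trivial. By Theorem~\ref{facts}(a), we may assume $\dim X=\dim Y=r$. Then neither $\B$ nor its transpose shrinks a subspace.

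Let $\rho_j$ be the largest noncommutative rank of the span of $j$ elements of $\B$, and suppose $\rho_m<r$. Apply Lemma~\ref{nosmall} to $\B$ and to its transpose. We obtain $m$ elements whose span $H$ has noncommutative rank $\rho_m$, and such that neither $H$ nor $H^T$ shrinks a subspace of dimension at most $s$.

Let $U$ have maximum deficiency for $H$. Put $W=HU$, $u=\dim U$ and $w=\dim W$. Then $u>w$ and $\rho_m=w+(r-u)$. Since $H$ shrinks $U$, we have $u>s$. Since $H^TW^\perp\subseteq U^\perp$, the space $H^T$ shrinks $W^\perp$, and so $r-w>s$.

The space $H$ is block triangular, with diagonal blocks
\[
P\subseteq\Hom(U,W),\qquad Q\subseteq\Hom(X/U,\,Y/W).
\]
By the choice of $U$, the maximum deficiency for $P$ is $u-w$, and $Q$ shrinks no subspace. Hence
\[
\ncrk P=w<r-s,\qquad \ncrk Q=r-u<r-s.
\]
By induction, each of these two ranks is attained by $m-t$ elements of $H$. Both conditions are open, so one tuple in $H^{m-t}$ attains both. The span of that tuple has noncommutative rank at least $w+(r-u)$. Thus $\rho_{m-t}\geq\rho_m$.

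On the other hand, $\rho_{m-t}\leq\rho_m<r$, so Lemma~\ref{plateau} gives $\rho_m>\rho_{m-t}$. This is a contradiction.
\end{proof}

For the lower bound, we construct a space of full rank in which any $t-1$ elements shrink a common subspace.

\begin{theorem}\label{lower}
Let $t=\lfloor\sqrt n\rfloor$. There is a space of $n\times n$ matrices of noncommutative rank $n$ in which every subspace of dimension less than $t$ has smaller noncommutative rank.
\end{theorem}

\begin{proof}
First let $n=t^2$. Take $X=\F^t\otimes\F^t$ and $Y=(\F^t\otimes\F^{t-1})\oplus\F^t$, both of dimension $t^2$. Let $\B$ consist of the maps
\[
B_{p,v}(a\otimes b)=\big(a\otimes p(b),\ v(a)\,b\big),
\qquad p\in\Hom(\F^t,\F^{t-1}),\quad v\in(\F^t)^*.
\]
For a nonzero $U\subseteq X$, let $A,C\subseteq\F^t$ be the smallest subspaces with $U\subseteq A\otimes C$. Let their dimensions be $\alpha$ and $\gamma$. Then $\B U=(A\otimes\F^{t-1})\oplus C$, which has dimension $\alpha(t-1)+\gamma$. This is at least $\alpha\gamma$. The inequality is clear if $\gamma<t$, and it follows from $\alpha\leq t$ if $\gamma=t$. So $\B$ shrinks no subspace.

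Given fewer than $t$ maps $B_{p_j,v_j}$, choose $a\neq0$ with $v_j(a)=0$ for all $j$. All these maps send $a\otimes\F^t$ into $a\otimes\F^{t-1}$, so they shrink a common subspace.

For general $n$, take the block diagonal sum of $\B$ and $M_{n-t^2}$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{main}.}
The lower bound is Theorem~\ref{lower}. For the upper bound, first use Theorem~\ref{rec} with $s=\lceil\sqrt n\rceil$, bounding $\mu(s)$ by Corollary~\ref{crude}. This gives $\mu(n)=O(\sqrt n\log n)$, and in particular $\mu(s)=o(s)$. Now use Theorem~\ref{rec} again with $s=\lceil2\sqrt{n\log_2n}\rceil$. The second term is $(2+o(1))\sqrt{n\log_2n}$, and the fourth is at most $2\sqrt{n\log_2n}$. The other two terms are $o(\sqrt{n\log n})$.
\hspace*{\fill}$\Box$\medskip

\begin{corollary}\label{random}
Let $\F$ be any infinite field, and let $A_1,\ldots,A_m$ span a space of noncommutative rank $n\geq1$ over $\F$. Let $k\geq\mu(n)$, where $\mu$ is taken over the algebraic closure. Pick $\lambda_{ji}$, for $j\leq k$ and $i\leq m$, independently and uniformly from a finite set $S\subseteq\F$. With probability at least $1-n^2/|S|$, the $k$ matrices $\sum_i\lambda_{ji}A_i$ span a space of noncommutative rank $n$.
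\end{corollary}

\begin{proof}
Over the algebraic closure, some choice of $\lambda$ succeeds. By Theorem~\ref{facts}(c), there are $Z_1,\ldots,Z_k\in M_n$ for which some $n^2\times n^2$ minor of $\sum_{j,i}\lambda_{ji}A_i\otimes Z_j$ is a nonzero polynomial in $\lambda$. This polynomial has degree $n^2$, and every point where it is nonzero succeeds. The Schwartz--Zippel lemma gives the bound.
\end{proof}

\subsection*{Polarization of matrix semi-invariants}

Let $SL_n\times SL_n$ act on tuples $A=(A_1,\ldots,A_m)\in M_n^m$ by left and right multiplication. For $x=(X_1,\ldots,X_m)\in\F^m\otimes M_e$, write
\[
A(x)=\sum_iA_i\otimes X_i,\qquad D_A(x)=\det A(x).
\]
The functions $A\mapsto D_A(x)$, over all $e$ and $x$, span the invariants of positive degree \cite{DW00,DZ01,SV01}. So two tuples $A$ and $A'$ agree on all invariants exactly when $D_A=D_{A'}$ at every size $e$.

The \emph{polarizations from $k$ copies} are the functions $A\mapsto f(\lambda A)$, where $f$ is an invariant of $k$-tuples and $\lambda$ is a $k\times m$ matrix. Two tuples agree on all of them exactly when $D_A=D_{A'}$ on $H\otimes M_e$, for every $e$ and every $H\subseteq\F^m$ of dimension at most $k$.

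\begin{theorem}\label{sep}
Let $n\geq2$, and let $m$ be arbitrary.
\begin{enumerate}
\item[(a)] The polarizations from $\mu(n)$ copies, of invariants of positive degree, define the null cone.
\item[(b)] Let $k\geq\mu(n)+8\log_2n+2$. Any two tuples separated by an invariant are separated by a polarization from $k$ copies.
\item[(c)] If $k<\lfloor\sqrt n\rfloor$ and $m\geq n^2$, the polarizations from $k$ copies have neither property.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{facts}(c), a tuple is outside the null cone exactly when its span has noncommutative rank $n$. This proves (a). For (c), compare the zero tuple with a tuple spanning the space of Theorem~\ref{lower}.

For (b), we pass to the conjugation action by means of an invertible matrix $A(z)$, as Derksen and Makam do in \cite{DM20}. Suppose $A$ and $A'$ agree on the polarizations from $k$ copies. If both lie in the null cone, there is nothing to prove. So assume that the span of $A$ has noncommutative rank $n$. Choose $H_0\subseteq\F^m$ of dimension at most $\mu(n)$ whose image in this span has noncommutative rank $n$. Choose $z\in H_0\otimes M_n$ with $D_A(z)\neq0$. By hypothesis, $D_{A'}(z)=D_A(z)$.

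Let $E=\F^m\otimes M_n$. The linear maps
\[
\pi(x)=A(z)^{-1}A(x),\qquad \pi'(x)=A'(z)^{-1}A'(x)\qquad(x\in E)
\]
define two modules $N$ and $N'$ of dimension $n^2$ over the tensor algebra $T(E)$. For $y\in E\otimes M_e$,
\begin{equation}\label{shift}
D_A(z\otimes I_e+y)=D_A(z)^e\det\big(I+(\pi\otimes\mathrm{id})(y)\big),
\end{equation}
and the same holds for $A'$ and $\pi'$.

We use the following fact for subspaces $E_1\subseteq E$. The modules $N$ and $N'$ have the same composition factors over $T(E_1)$ if and only if the last determinants in (\ref{shift}) agree for all $e$ and all $y\in E_1\otimes M_e$. The forward direction follows from block triangular form. For the converse, write an element $a\in T(E_1)$ with zero constant term as a branching program, and identify its source with its sink. Taking a Schur complement expresses $\det(I-\pi(a))$ as one of these determinants, with $y$ independent of $\pi$. So every element of $T(E_1)$ has the same characteristic polynomial on $N$ and on $N'$, and the Brauer--Nesbitt theorem applies.

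We claim that $N$ and $N'$ have the same composition factors over $T(E)$. Otherwise write their difference in the Grothendieck group as
\[
[N]-[N']=g\sum_Sc_S[S],
\]
where $S$ runs over distinct simple modules, $g$ is a positive integer, and the nonzero integers $c_S$ have greatest common divisor $1$. Put $\tau=\sum_Sc_S\operatorname{tr}_S$. The traces of distinct simple modules are linearly independent over $\F$, and some $c_S$ is nonzero in $\F$. So $\tau\neq0$. Also $\tau(1)=0$, since $\sum_Sc_S\dim S=0$.

The functional $\tau$ factors through the algebra $\prod_S\operatorname{End}(S)$, which has dimension at most $2n^4$. The image of $T(E)$ in this algebra is spanned by products of at most $2n^4$ elements of $E$. Hence the form
\[
\Phi(x_1,\ldots,x_\ell)=\tau(x_1\cdots x_\ell)
\]
is nonzero for some $1\leq\ell\leq2n^4$. Every $r_i(\Phi)$ is at most $2n^4$, so $\size(\Phi)\leq4n^8$. By Lemma~\ref{doubling}, $\tau$ is nonzero on $T(E_1)$, where $E_1=H_1\otimes M_n$ for some $H_1\subseteq\F^m$ of dimension at most $8\log_2n+2$.

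Now $\dim(H_0+H_1)\leq k$. So the hypothesis, equation (\ref{shift}) and the fact above show that $N$ and $N'$ have the same composition factors over $T(E_1)$. The Grothendieck group of finite dimensional $T(E_1)$-modules is torsion free. Therefore $\sum_Sc_S[S]$ restricts to zero in it, and $\tau$ vanishes on $T(E_1)$. This contradiction proves the claim.

By the claim and (\ref{shift}), $D_A=D_{A'}$ at every size divisible by $n$. Let $x$ have an arbitrary size $e$. Choose $e'\geq n$ such that $n$ divides $e+e'$. By Theorem~\ref{facts}(c), there is $x'\in H_0\otimes M_{e'}$ with $D_A(x')\neq0$, and by hypothesis $D_{A'}(x')=D_A(x')$. Evaluating at the block diagonal sum $x\oplus x'$ and cancelling this common factor gives $D_A(x)=D_{A'}(x)$.
\end{proof}

\section{Discussion}

The main remaining question is whether $\mu(n)=O(\sqrt n)$. The logarithm enters only through Lemma~\ref{plateau}, which is used once at each level of the induction in Theorem~\ref{rec}. Lemma~\ref{doubling} cannot be improved, since the determinant of $h$ vectors in $\F^h$ has size exactly $2^h$. Removing the factor $\sqrt{\log n}$ by this method would therefore seem to require showing that the logarithmic cost is incurred at only a few levels.

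The reduction in Corollary~\ref{random} is randomized and does not look at the given matrices. We do not know an explicit family of polynomially many matrices $\lambda$, each with $n^{1/2+o(1)}$ rows, that contains a successful choice for every space of $n\times n$ matrices.

\begin{thebibliography}{GGOW16}

\bibitem[AMS08]{AMS08} V.~Arvind, P.~Mukhopadhyay and S.~Srinivasan. New results on noncommutative and commutative polynomial identity testing. In \emph{Proc. IEEE Conference on Computational Complexity}, 2008.

\bibitem[BJP18]{BJP18} M.~Bl\"aser, G.~Jindal and A.~Pandey. A deterministic PTAS for the commutative rank of matrix spaces. \emph{Theory of Computing} 14, 2018.

\bibitem[DM17]{DM17} H.~Derksen and V.~Makam. Polynomial degree bounds for matrix semi-invariants. \emph{Advances in Mathematics} 310, 2017.

\bibitem[DM20]{DM20} H.~Derksen and V.~Makam. Algorithms for orbit closure separation for invariants and semi-invariants of matrices. \emph{Algebra \& Number Theory} 14, 2020. arXiv:1801.02043.

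\bibitem[DW00]{DW00} H.~Derksen and J.~Weyman. Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients. \emph{Journal of the AMS} 13, 2000.

\bibitem[Dom07]{Dom07} M.~Domokos. Typical separating invariants. \emph{Transformation Groups} 12, 2007. arXiv:math/0511300.

\bibitem[DS11]{DS11} M.~Domokos and E.~Szab\'o. Helly dimension of algebraic groups. \emph{Journal of the London Mathematical Society} 84, 2011. arXiv:0911.0404.

\bibitem[DZ01]{DZ01} M.~Domokos and A.~N. Zubkov. Semi-invariants of quivers as determinants. \emph{Transformation Groups} 6, 2001.

\bibitem[DKW08]{DKW08} J.~Draisma, G.~Kemper and D.~Wehlau. Polarization of separating invariants. \emph{Canadian Journal of Mathematics} 60, 2008.

\bibitem[FR04]{FR04} M.~Fortin and C.~Reutenauer. Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank. \emph{S\'eminaire Lotharingien de Combinatoire} 52, 2004.

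\bibitem[GGOW16]{GGOW16} A.~Garg, L.~Gurvits, R.~Oliveira and A.~Wigderson. A deterministic polynomial time algorithm for non-commutative rational identity testing. In \emph{Proc. FOCS}, 2016.

\bibitem[IQS18]{IQS18} G.~Ivanyos, Y.~Qiao and K.~V. Subrahmanyam. Constructive non-commutative rank computation is in deterministic polynomial time. \emph{Computational Complexity} 27, 2018.

\bibitem[LMP06]{LMP06} M.~Losik, P.~W. Michor and V.~L. Popov. On polarizations in invariant theory. \emph{Journal of Algebra} 301, 2006. arXiv:math/0505072.

\bibitem[N91]{N91} N.~Nisan. Lower bounds for non-commutative computation. In \emph{Proc. STOC}, 1991.

\bibitem[SV01]{SV01} A.~Schofield and M.~Van den Bergh. Semi-invariants of quivers for arbitrary dimension vectors. \emph{Indagationes Mathematicae} 12, 2001.

\end{thebibliography}

\end{document}
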